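\documentclass[a4paper,12pt]{amsart}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage{hyperref}

\newtheorem{iTheorem}{Theorem}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{prop}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[Theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\Sph}{\mathbb S}
\newcommand{\tor}{\mathfrak t}
\newcommand{\cH}{\mathcal H}
\newcommand{\Ds}{\mathcal D}
\newcommand{\tM}{\mathscr M}
\newcommand{\tL}{\mathscr L}
\newcommand{\Fut}{\mathscr F}
\newcommand{\Scal}{\mathit{Scal}}
\newcommand{\vol}{\mathit{vol}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\ext}{\mathrm{ext}}
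\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}

\begin{document}

\title[Weighted K-stability by perturbing the scalar curvature]
{Weighted K-stability of extremal Sasaki manifolds by perturbing the scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Apostolov, Calderbank and Legendre proved that if a compact Sasaki manifold of
regular type admits a (possibly irregular) extremal Sasaki structure, then its
regular quotient is relatively weighted K-stable on smooth equivariant
polarized test configurations with reduced central fibre. We give a short proof
of this theorem. The stability argument works for arbitrary weights, and its
only analytic inputs are the first two terms of the Bergman kernel expansion
and linear elliptic theory. It consists in applying a weighted form of
Donaldson's lower bound for the Futaki invariant to a metric near the extremal
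one, whose scalar curvature has a small and suitably placed bump.
\end{abstract}

\maketitle

\section*{Introduction}

Calabi~\cite{calabi} proposed to represent a K\"ahler class by an
\emph{extremal} metric, that is, one whose scalar curvature is a Killing
potential. Boyer--Galicki--Simanca~\cite{BGS} carried this problem over to a
compact Sasaki manifold $(N,\Ds,J,K)$. One fixes the Sasaki--Reeb vector field
$K$ and the induced transversal holomorphic structure $J^K$, and asks for a
compatible Sasaki structure whose transversal K\"ahler metric is extremal.

Existence is obstructed by K-stability, but if $K$ is irregular there is no
quotient variety on which to formulate this condition. One remedy is to work on
the affine cone~\cite{CSz,BV}. Another is available when $K$ commutes with a
\emph{regular} Sasaki--Reeb vector field $X$. The quotient of $N$ by $X$ is then
a smooth polarized variety $(M,L)$. Apostolov--Calderbank~\cite{AC} showed that
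extremality with respect to $K$ becomes a \emph{weighted} extremal equation on
$M$, to which the weighted Futaki invariants of Lahdili~\cite{Lah} apply.

\subsection*{The stability theorem}
The purpose of this paper is to give an elementary proof of the following result
of Apostolov--Calderbank--Legendre~\cite[Theorem~1]{ACL}. The definitions are
recalled in Section~\ref{s:prelim}.

\begin{iTheorem}[see \S\ref{ss:proof}]\label{t:sasaki}
Let $(N,\Ds,J,X)$ be a compact regular Sasaki manifold with polarized quotient
$(M,L)$, and let $K$ be a Sasaki--Reeb vector field of $(N,\Ds,J)$ with
$[X,K]=0$. Let $\T\leq\Aut(M,L)$ be a maximal torus whose Lie algebra contains
$X$ and $K$. If some extremal Sasaki structure is compatible with $(K,J^K)$, then
\[
\Fut^\ext_K(\tM,\tL)>0
\]
for every smooth $\T$-equivariant polarized test configuration $(\tM,\tL)$ of
$(M,L)$ which has reduced central fibre and is not a product.
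\end{iTheorem}

In Section~\ref{s:sasaki} we reduce this to a statement on $M$, in which the
particular weights of Sasaki geometry play no role.

\begin{iTheorem}[see \S\ref{ss:proof}]\label{t:kahler}
Let $\T\leq\Aut(M,L)$ be a maximal torus, and let $v>0$ and $w$ be smooth
functions on its momentum polytope. Suppose that a $\T$-invariant K\"ahler metric
in $2\pi c_1(L)$, with momentum map $\mu$, satisfies $\Scal_v=w(\mu)$. Then
$\Fut_{v,w}(\tM,\tL)>0$ for every test configuration as in
Theorem~\textup{\ref{t:sasaki}}.
\end{iTheorem}

Two routes to these results are known. The proof in~\cite{ACL} goes through the
properness of the Mabuchi energy. It uses pluripotential theory on Sasaki
manifolds~\cite{HL}, the regularity of weak minimizers, the uniqueness of
weighted extremal metrics~\cite{Lah2}, and weak geodesic rays as in~\cite{BDL}.
Apostolov--Jubert--Lahdili~\cite{AJL} obtained Theorem~\ref{t:kahler} by
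carrying out this programme on $M$ itself, and their coercivity theorem supplies
one direction of the recent Yau--Tian--Donaldson correspondence of
Jubert--Pan~\cite{JP}. The second route is due to Hallam~\cite{Hal2}. For a class
of weights that includes the Sasaki ones, he combines weighted K-semistability
with a gluing theorem for weighted extremal metrics on blowups~\cite{Hal1}.
These methods also give results that we do not recover: uniform stability, and
stability on transcendental or singular test configurations.

\subsection*{A perturbation of the scalar curvature}
Our proof of Theorem~\ref{t:kahler} has three steps.
\begin{enumerate}
\item For each invariant positively curved metric $\phi$ on $L$, the test
configuration gives rise to a function $u_\phi$ on $M$, bounded independently of
$\phi$, such that
\[
\Fut_{v,w}(\tM,\tL)\geq
2\pi\int_M u_\phi\,\bigl(w(\mu_\phi)-\Scal_v(\phi)\bigr)\,\vol_\phi .
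\]
This comes from counting sections (Proposition~\ref{p:bound}).
\item If the test configuration is not a product, then $u_\phi$ lies below its
projection to the invariant Killing potentials by a fixed amount $\delta>0$ on a
fixed open set $U$, for all $\phi$ near the solution. This comes from the maximum
principle (Lemma~\ref{l:gap}).
\item By solving one linear equation, we move the solution so that, modulo
Killing potentials, its weighted scalar curvature goes up by $\eps$ times a bump
function on $U$. The right hand side in (1) is then at least
$2\pi\eps\delta-O(\eps^2)>0$.
\end{enumerate}
No Mabuchi energy, geodesic, uniqueness theorem or gluing construction is
involved, and K-semistability is not assumed. Apart from textbook facts, we quote
the Bergman kernel expansion~\eqref{e:TYZ}, the variation
formula~\eqref{e:lin}, and the three results on Sasaki manifolds listed in
Section~\ref{s:sasaki}. None of these concerns test configurations.

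\subsection*{Relation to earlier work}
Step (1) is a weighted version of the inequality behind Donaldson's lower bound
on the Calabi functional~\cite{Do}, taken before Cauchy--Schwarz is applied;
Chen~\cite{Chen} has an analogue for geodesic rays. We use the Bergman rays of
Phong--Sturm~\cite{PS}, written in terms of the filtration of
Witt Nystr\"om~\cite{WN}. The appearance of $\Scal_v$ in weighted counts of
sections is due to Lahdili~\cite{Lah}.

Steps (2) and (3) follow the perturbation strategy of Stoppa~\cite{St}, who
credits it to Donaldson and Sz\'ekelyhidi, and of
Stoppa--Sz\'ekelyhidi~\cite{SS}. They find a point which destabilizes the test
configuration and blow it up, and our bump function takes the place of this
point. The possibility of perturbing the equation as well is raised
in~\cite[Remark~1.7]{St}, and a perturbation of the weights is used for
$\C P^1$-bundles in~\cite[\S7.2]{ACL}. What appears to be new here is the use of
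the bound (1) at nearby metrics together with the uniform estimate (2), so that
no nonlinear equation has to be solved.

\section{Preliminaries on weighted K\"ahler geometry}\label{s:prelim}

\subsection{Hermitian metrics and momentum maps}
Let $L$ be an ample line bundle on a compact connected complex $m$-manifold $M$,
and let $V$ be the complement of the zero section in $L^*$. Let
$\T\leq\Aut(M,L)$ be a compact torus containing the fibrewise rotations. We view
its Lie algebra $\tor$ as a space of real holomorphic vector fields on $V$, with
$X\in\tor$ generating the rotations.

We describe a hermitian metric on $L$ by the logarithm $\phi\colon V\to\R$ of the
squared dual norm, so that $\phi(cp)=\phi(p)+\log|c|^2$. Its curvature is
$\omega_\phi=i\partial\bar\partial\phi\in2\pi c_1(L)$. Let $\cH(L)$ be the set of
smooth $\T$-invariant $\phi$ with $\omega_\phi>0$. For such $\phi$ we put
$\vol_\phi=\omega_\phi^m/m!$. The inner product $\ip{\cdot,\cdot}$, the Laplacian
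$\Delta=d^*d$ and the scalar curvature $\Scal(\phi)$ are those of the associated
riemannian metric.

The momentum map $\mu_\phi\colon M\to\tor^*$ has components
\[
\mu_\phi^Y=-\tfrac12\,d\phi(JY),\qquad Y\in\tor .
\]
Thus $\mu_\phi^X=1$, and $-JY$ projects to the gradient of $\mu_\phi^Y$. The image
$P=\mu_\phi(M)$ is a convex polytope which does not depend on $\phi$
(see e.g.~\cite[Lemma~1]{Lah}). Setting $\ell_Y(x)=x(Y)$ identifies $\tor$ with the
affine-linear functions on $P$. Under a variation $\dot\phi$ we have
\begin{equation}\label{e:var}
\dot\mu^Y=\tfrac12\ip{d\mu^Y,d\dot\phi},\qquad
\dot{\vol}=-\tfrac12(\Delta\dot\phi)\,\vol .
\end{equation}

A section $s\in H^0(M,L^k)$ is a holomorphic function on $V$, homogeneous of
degree $k$, and its pointwise squared norm is $|s|^2_\phi=|s|^2e^{-k\phi}$. It has
\emph{weight} $\alpha\in\tor^*$ if $ds(Y)=i\alpha(Y)s$ for all $Y\in\tor$. In that
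case $ds(-JY)=\alpha(Y)s$, whence
\begin{equation}\label{e:weight}
\ip{d\mu_\phi^Y,d|s|_\phi^2}=2\bigl(\alpha(Y)-k\mu_\phi^Y\bigr)|s|^2_\phi .
\end{equation}
Evaluating at a maximum of $|s|_\phi$ shows that $\alpha/k\in P$ if $s\neq0$.

\subsection{The weighted scalar curvature}
A \emph{weight function} is a smooth function on $P$, which we extend smoothly to
$\tor^*$. Subscripts $a,b$ denote components and partial derivatives with respect
to a basis of $\tor$. Following~\cite{Lah}, and writing $\mu=\mu_\phi$, we set
\[
\Scal_v(\phi)=v(\mu)\Scal(\phi)+2\Delta\bigl(v(\mu)\bigr)
+\sum\nolimits_{a,b}v_{ab}(\mu)\ip{d\mu_a,d\mu_b}.
\]
For $v>0$, the classical formula for the variation of the scalar curvature takes
the form \cite[Lemma~B.1]{Lah}
\begin{equation}\label{e:lin}
\frac{d}{d\eps}\Big|_{\eps=0}\Scal_v(\phi+\eps\varphi)
=-\mathbb L\varphi+\tfrac12\ip{d\Scal_v(\phi),d\varphi},\qquad
\mathbb L=(D^-d)^*\,v(\mu)\,D^-d .
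\end{equation}
Here $\varphi$ is $\T$-invariant and $D^-d\varphi$ is the $J$-anti-invariant part
of its hessian. The operator $\mathbb L$ is elliptic and self-adjoint, and its
kernel is the space of Killing potentials.

\begin{lemma}\label{l:linear}
Suppose that $\T$ is maximal in $\Aut(M,L)$, and let $\phi\in\cH(L)$.
\begin{enumerate}
\item[(i)] Every $\T$-invariant Killing potential of $\omega_\phi$ is
$\mu_\phi^Z$ for some $Z\in\tor$.
\item[(ii)] Suppose that $v>0$ and $\Scal_v(\phi)=w(\mu_\phi)$. Let $b$ be a smooth
$\T$-invariant function, and let $\mu_\phi^Z$ be its $L^2(\vol_\phi)$-projection to
$\{\mu_\phi^Y: Y\in\tor\}$. Then there is a smooth curve $\phi_\eps$ in $\cH(L)$,
equal to $\phi$ at $\eps=0$, such that
\[
\Scal_v(\phi_\eps)-w(\mu_{\phi_\eps})=\eps(b-\mu_\phi^Z)+O(\eps^2).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
An invariant Killing potential determines a lift of its Killing field to $V$,
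which preserves $J$ and $\phi$ and commutes with $\T$. The closed group generated
by this lift and $\T$ is a torus in $\Aut(M,L)$, hence equals $\T$. This is (i).

By (i) and the Fredholm alternative, $b-\mu_\phi^Z=\mathbb L\varphi$ for a smooth
invariant $\varphi$. Put $\phi_\eps=\phi-\eps\varphi$. Since
$\Scal_v(\phi)=w(\mu_\phi)$, the variation of $w(\mu)$ given by \eqref{e:var}
cancels the gradient term in \eqref{e:lin}, and (ii) follows.
\end{proof}

\subsection{Polarized test configurations}
Let $\tau$ be the affine coordinate on $\C P^1=\C\cup\{\infty\}$.

\begin{defn}
A \emph{smooth $\T$-equivariant polarized test configuration} of $(M,L)$ is a
polarized manifold $(\tM,\tL)$ with an action of $\T\times\C^\times$ and an
equivariant surjective morphism $\pi\colon\tM\to\C P^1$, together with an
equivariant isomorphism over $\C P^1\setminus\{0\}$ between $(\tM,\tL)$ and
$(M\times(\C P^1\setminus\{0\}),L)$. On the latter, $\T$ acts on $(M,L)$ and
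$\C^\times$ acts by multiplying $\tau$. We write $M_\tau=\pi^{-1}(\tau)$, and call
the test configuration a \emph{product} if $\tM\setminus M_\infty$ is
$\T$-equivariantly isomorphic to $M\times\C$ over $\C$.
\end{defn}

\begin{rem}
This is the definition of \cite[\S5.1]{ACL}, after multiplying the
$\C^\times$-action on $\tL$ by a character, which affects nothing below. As in
that paper we take the exponent to be one. Exponent $s$ amounts to replacing $L$
by $L^s$, which only rescales the weight functions in Theorem~\ref{t:kahler}.
\end{rem}

A metric $\Phi\in\cH(\tL)$ restricts to an element of $\cH(L)$ on each $M_\tau$
with $\tau\neq0$, so $\mu_\Phi$ also has image $P$. For weight functions $h,v,w$
we define
\begin{equation}\label{e:fut}
\begin{split}
E(h)&=\frac1{2\pi}\int_{\tM}h(\mu_\Phi)\,\vol_\Phi,\\
\Fut_{v,w}(\tM,\tL)&=2\pi E(w)-\int_{\tM}\Scal_v(\Phi)\,\vol_\Phi
+8\pi\int_Mv(\mu_\phi)\,\vol_\phi .
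\end{split}
\end{equation}
The second quantity is the \emph{weighted Futaki invariant} of~\cite{Lah}. None of
these integrals depends on $\Phi$ or $\phi$, as we shall see again after
Lemma~\ref{l:count}.

Now let $K\in\tor$ with $\ell_K>0$ on $P$, and set
\begin{equation}\label{e:sasakiweights}
v=\ell_K^{-m-1},\qquad w=\ell_\ext\,\ell_K^{-m-3}.
\end{equation}
Here $\ell_\ext$ is the unique affine-linear function for which
$\Scal_v(\phi)-w(\mu_\phi)$ is $L^2(\vol_\phi)$-orthogonal to every $\mu_\phi^Y$; it
is independent of $\phi$ \cite[\S3.2]{Lah}. With $f=\mu_\phi^K$, the chain rule
gives
\begin{equation}\label{e:scalf}
f^{m+3}\Scal_v(\phi)=f^2\Scal(\phi)-2(m+1)f\Delta f-(m+1)(m+2)|df|^2,
\end{equation}
and the same formula holds on $\tM$. The invariant in Theorem~\ref{t:sasaki} is
$\Fut_K^\ext:=\Fut_{v,w}$ for the weights \eqref{e:sasakiweights}. In \cite{ACL}
the last term of \eqref{e:fut} is written
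$2\int_{\tM}v(\mu_\Phi)\,\pi^*\omega_{FS}\wedge\omega_\Phi^m/m!$, where
$\omega_{FS}$ has area $4\pi$; the two agree by integration over the fibres.

\section{From extremal Sasaki structures to weighted K\"ahler metrics}
\label{s:sasaki}

The reduction in this section is a form of \cite[Proposition~1]{ACL}. We give a
direct proof from three earlier results on compact Sasaki manifolds. We write
$dd^c=2i\partial\bar\partial$.
\begin{enumerate}
\item[(a)] If the differential of a real basic $1$-form has type $(1,1)$, then it
equals $dd^c\psi$ for a basic function $\psi$~\cite{ElK}.
\item[(b)] (Calabi's theorem for Sasaki manifolds.) The identity component of the
automorphism group of an extremal Sasaki structure is a maximal compact connected
subgroup of the group of diffeomorphisms preserving its transversally holomorphic
Reeb foliation; see \cite[Theorem~4.8]{BGS} and \cite[Theorem~16]{vC}.
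\item[(c)] Let $\phi$ be a positively curved metric on $L$, and let $K$ be a
Sasaki--Reeb vector field on the CR manifold $\{\phi=0\}\subset V$ which commutes
with $X$. Then $K$ is extremal if and only if the right hand side of
\eqref{e:scalf}, with $f=-\frac12d\phi(JK)$, is a Killing potential on $M$
\cite[Theorem~1]{AC}. This is a local consequence of the transformation law for
the Tanaka--Webster scalar curvature.
\end{enumerate}

\begin{prop}\label{p:reduction}
Under the hypotheses of Theorem~\textup{\ref{t:sasaki}}, $\ell_K>0$ on $P$, and
there is $\phi\in\cH(L)$ with $\Scal_v(\phi)=w(\mu_\phi)$ for the weights
\eqref{e:sasakiweights}.
\end{prop}
\begin{proof}
Write $N=\{r=1\}\subset V$ for a hermitian norm $r$ on $L^*$. The function
$d\log r(-JK)$ is positive and descends to $M$, so it lies between two positive
constants. Hence the flow of $-JK$ identifies $V$ with $\R\times N$. Define
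$R_0\colon V\to\R^+$ by $R_0|_N=1$ and $dR_0(-JK)=R_0$. Then $R_0$ tends to $0$ and
$\infty$ with $r$, and $d^c\log R_0$ is the pullback of the contact form of
$(N,\Ds,K)$. By (a), the extremal transversal K\"ahler form pulls back to
$dd^c\log R$, where $R=e^\psi R_0$ and $\psi$ is invariant under $K$ and $JK$. It
follows that
\[
dd^cR^2=2R^2\bigl(2\,d\log R\wedge d^c\log R+dd^c\log R\bigr)>0,
\]
and that $N'=\{R=1\}$, with its hypersurface CR structure and the Sasaki--Reeb
vector field $K$, is an extremal Sasaki manifold.

We next make $R$ invariant under $\T$. The holomorphic vector fields on $V$ that
commute with $K$ descend to the compact complex manifold $V/\exp(\mathbb ZJK)$.
They therefore generate a connected Lie group $G$ of automorphisms of $V$, which
contains $\T$. It also contains the identity component $A$ of the automorphism
group of $(N',K)$, extended to $V$ along the flow of $JK$. Now $G$ acts on
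$N'\cong V/\exp(\R JK)$, preserving the transversally holomorphic foliation. The
kernel of this action translates each orbit of $JK$, so it has no nontrivial
compact subgroup. By (b), $A$ is thus a maximal compact subgroup of $G$, and so
$\T$ is conjugate in $G$ to a subgroup of $A$. Pulling back $R$ by an element of
$G$, we may assume that $R$ is $\T$-invariant. The ratio $R/R_0$ is still
$JK$-invariant, so $R$ still tends to $0$ and $\infty$ with $r$.

On each fibre of $V\to M$, the function $R^2$ is rotation invariant and strictly
subharmonic. As a function of $\log r$ it thus has positive second derivative, and
it tends to $0$ at $-\infty$, so its first derivative is positive. Consequently
$N'=\{\phi=0\}$ for a smooth $\T$-invariant metric $\phi$ on $L$, and along $N'$
the form $d\phi$ is a positive multiple of $dR$. Strict pseudoconvexity gives
$\omega_\phi>0$, and $dR(-JK)>0$ gives $\mu_\phi^K>0$.

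By (c), the function \eqref{e:scalf} is a $\T$-invariant Killing potential, so it
equals $\mu_\phi^Z$ for some $Z\in\tor$ by Lemma~\ref{l:linear}(i). Then
$\ell_Z=\ell_\ext$ by the definition of $\ell_\ext$.
\end{proof}

\section{A lower bound for the weighted Futaki invariant}\label{s:bound}

\subsection{Counting sections with weights}
Fix $\phi\in\cH(L)$, and let $(s_i)$ be an orthonormal basis of $H^0(M,L^k)$ for
the norm $\int_M|s|_\phi^2\,\vol_\phi$. The Bergman kernel
expansion~\cite{Cat,Zel,Lu} states that
\begin{equation}\label{e:TYZ}
\Bigl(\frac{2\pi}k\Bigr)^m\sum\nolimits_i|s_i|_\phi^2
=1+\frac{\Scal(\phi)}{4k}+O(k^{-2})\quad\text{in }C^2(M).
\end{equation}
We need the following consequence, which is a variant of the weighted expansion
of~\cite{Lah}.

\begin{lemma}\label{l:count}
Suppose that each $s_i$ has a weight $\alpha_i$, and let $c_i$ be real numbers
bounded independently of $i$ and $k$. Then for any weight function $v$,
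\[
\Bigl(\frac{2\pi}k\Bigr)^m\sum_ic_i\,v\Bigl(\frac{\alpha_i}k\Bigr)
=\int_M\frac{\sum_ic_i|s_i|^2}{\sum_i|s_i|^2}
\Bigl(v(\mu_\phi)+\frac{\Scal_v(\phi)}{4k}\Bigr)\vol_\phi+O(k^{-2}).
\]
\end{lemma}
\begin{proof}
Let $s$ be a section of unit norm and weight $\alpha$. Put $\mu=\mu_\phi$ and
$z=\alpha/k-\mu$, and let $\sigma$ be the probability measure
$|s|^2_\phi\,\vol_\phi$. By \eqref{e:weight} and integration by parts,
\begin{equation}\label{e:ibp}
\int_M\chi z_a\,\sigma=\frac1{2k}\int_Md^*(\chi\,d\mu_a)\,\sigma
\end{equation}
for every smooth function $\chi$. Since $dz_a=-d\mu_a$, this turns an integrand of
degree $j$ in $z$ into $1/k$ times integrands of degrees $j-1$ and $j-2$. By
induction, for fixed $\chi$ and uniformly in $s$,
\[
\int_M\chi\,z_{a_1}\cdots z_{a_j}\,\sigma=O\bigl(k^{-\lceil j/2\rceil}\bigr).
\]
Now expand the constant $v(\alpha/k)=v(\mu+z)$ to third order in $z$, with
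remainder $O(|z|^4)$, and integrate against $\sigma$. The cubic term and the
remainder contribute $O(k^{-2})$. By \eqref{e:ibp}, the linear and quadratic terms
contribute
\[
\frac1{2k}\int_M\Delta\bigl(v(\mu)\bigr)\,\sigma\qquad\text{and}\qquad
\frac1{4k}\int_M\sum\nolimits_{a,b}v_{ab}(\mu)\ip{d\mu_a,d\mu_b}\,\sigma+O(k^{-2})
\]
respectively. Hence
\[
v\Bigl(\frac\alpha k\Bigr)=\int_M\Bigl(v(\mu)
+\frac{\Scal_v(\phi)-v(\mu)\Scal(\phi)}{4k}\Bigr)|s|_\phi^2\,\vol_\phi+O(k^{-2}).
\]
Take $s=s_i$, multiply by $c_i$, sum over the $O(k^m)$ indices, and use
\eqref{e:TYZ}.
\end{proof}

Taking $c_i=1$ shows that $\int_Mv(\mu_\phi)\vol_\phi$ and
$\int_M\Scal_v(\phi)\vol_\phi$ are independent of $\phi$. The same applies on $\tM$.

\subsection{Bergman rays}
Fix a smooth $\T$-equivariant polarized test configuration $(\tM,\tL)$. From now
on $k$ is so large that $\tL^k$ is very ample and restriction
$H^0(\tM,\tL^k)\to H^0(M_\infty,L^k)$ is onto. For $j\geq0$ let
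\[
F^j=\{s\in H^0(M,L^k):\ \tau^{-j}s\text{ extends holomorphically across }M_0\}.
\]
This is a decreasing $\T$-invariant filtration, and the decomposition of
$H^0(\tM,\tL^k)$ under $\C^\times$ is $\bigoplus_{j\geq0}\tau^{-j}F^j$. Surjectivity
of the restriction gives $F^0=H^0(M,L^k)$. The remark after \eqref{e:weight},
applied to the action of $\T\times\Sph^1$ on $(\tM,\tL)$, gives $F^j=0$ for $j>Ck$,
where $C$ depends only on the test configuration.

Given $\phi\in\cH(L)$, apply Gram--Schmidt in each weight space. We obtain an
orthonormal basis $(s_i)$ of $H^0(M,L^k)$, of weights $\alpha_i$, and integers
$0\leq\lambda_i\leq Ck$, such that $F^j$ is spanned by the $s_i$ with
$\lambda_i\geq j$. Put $S_i=\tau^{-\lambda_i}s_i$. Then
\begin{equation}\label{e:basis}
\text{the sections $\tau^aS_i$, $0\leq a\leq\lambda_i$, form a basis of
$H^0(\tM,\tL^k)$.}
\end{equation}
In particular the $S_i$ have no common zero on $\tM\setminus M_\infty$. Writing
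$t=-\log|\tau|^2$, the \emph{Bergman ray}
\[
\Phi_k=\frac1k\log\Bigl(\Bigl(\frac{2\pi}k\Bigr)^m\sum\nolimits_i|S_i|^2\Bigr)
=\frac1k\log\Bigl(\Bigl(\frac{2\pi}k\Bigr)^m
\sum\nolimits_ie^{\lambda_it}|s_i|^2\Bigr)
\]
is therefore a smooth metric on $\tL$ over $\tM\setminus M_\infty$, with
semipositive curvature. Let $\beta_k\in\cH(L)$ be its value at $t=0$, and $u_k$ its
$t$-derivative there. Then
\begin{equation}\label{e:uk}
u_k=\frac{\sum_i\lambda_i|s_i|^2}{k\sum_i|s_i|^2}\in[0,C],\qquad
\mu_{\beta_k}=\frac{\sum_i\alpha_i|s_i|^2}{k\sum_i|s_i|^2},
\end{equation}
and \eqref{e:TYZ} gives
\begin{equation}\label{e:close}
\beta_k-\phi=O(k^{-2})\quad\text{in }C^2(M).
\end{equation}

The next lemma is the usual convexity of the Monge--Amp\`ere energy along such a
ray, in weighted form.

\begin{lemma}\label{l:energy}
For any weight function $h\geq0$ we have
$\int_Mu_k\,h(\mu_{\beta_k})\,\vol_{\beta_k}\leq E(h)$.
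\end{lemma}
\begin{proof}
First let $\Phi\in\cH(\tL)$ be invariant under $\Sph^1\subset\C^\times$. Over
$\C^\times$ it is a path $\psi_t$ in $\cH(L)$, $t\in\R$. Set
$I(t)=\int_M\dot\psi_t\,h(\mu_{\psi_t})\vol_{\psi_t}$. By \eqref{e:var}, the
$t$-derivative of $h(\mu_{\psi_t})\vol_{\psi_t}$ is
$-\frac12d^*\bigl(h(\mu_{\psi_t})\,d\dot\psi_t\bigr)\vol_{\psi_t}$, so
\[
I'(t)=\int_M\bigl(\ddot\psi_t-\tfrac12|d\dot\psi_t|^2\bigr)
h(\mu_{\psi_t})\,\vol_{\psi_t}.
\]
On the other hand, expanding $\omega_\Phi^{m+1}$ gives the equality of densities
$\vol_\Phi=(\ddot\psi_t-\frac12|d\dot\psi_t|^2)\,\vol_{\psi_t}\,dt\,d\theta$, where
$\theta=\arg\tau$. Since $\Phi$ is smooth across $M_\infty$, $\dot\psi_t$ tends
uniformly to $0$ as $t\to-\infty$, and so $I(t)\to0$. Therefore
\[
I(0)=\frac1{2\pi}\int_{\{|\tau|\geq1\}}h(\mu_\Phi)\,\vol_\Phi\leq E(h).
\]
Apply this to
$\Phi=\frac1k\log\bigl((2\pi/k)^m\sum_i\sum_{a=0}^{\lambda_i}\eps^a|\tau^aS_i|^2\bigr)$,
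which lies in $\cH(\tL)$ for $\eps>0$ by \eqref{e:basis} and very ampleness. As
$\eps\to0$ it converges smoothly to $\Phi_k$ near $|\tau|=1$.
\end{proof}

\subsection{The lower bound}
For each $\phi\in\cH(L)$, choose a weak-$*$ limit $u_\phi\in L^\infty(M)$ of a
subsequence of the functions $u_k$. Then $0\leq u_\phi\leq C$, with $C$ independent
of $\phi$.

\begin{prop}\label{p:bound}
For every $\phi\in\cH(L)$ and all weight functions $h,v,w$ with $v\geq0$,
\begin{align}
E(h)&=\int_Mu_\phi\,h(\mu_\phi)\,\vol_\phi,\label{e:moments}\\
\frac1{2\pi}\Fut_{v,w}(\tM,\tL)&\geq
\int_Mu_\phi\bigl(w(\mu_\phi)-\Scal_v(\phi)\bigr)\vol_\phi.\label{e:bound}
\end{align}
\end{prop}
\begin{proof}
For the moment let $v$ have any sign. By \eqref{e:basis}, the sum of $v(\alpha/k)$
over the weights $\alpha$ of $H^0(\tM,\tL^k)$, counted with multiplicity, is
$\sum_i(\lambda_i+1)v(\alpha_i/k)$. We evaluate the first sum by
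Lemma~\ref{l:count} on $\tM$, and the second by Lemma~\ref{l:count} on $M$ with
$c_i=\lambda_i/k$ and with $c_i=1$. Multiplying both by $(2\pi)^m/k^{m+1}$, we find
\begin{multline*}
E(v)+\frac1{8\pi k}\int_{\tM}\Scal_v(\Phi)\,\vol_\Phi\\
=\int_Mu_k\Bigl(v(\mu_\phi)+\frac{\Scal_v(\phi)}{4k}\Bigr)\vol_\phi
+\frac1k\int_Mv(\mu_\phi)\,\vol_\phi+O(k^{-2}).
\end{multline*}
Taking $v=h$ and letting $k\to\infty$ proves \eqref{e:moments}. Multiplying instead
by $4k$ and using \eqref{e:fut}, we get
\[
\frac{\Fut_{v,w}(\tM,\tL)}{2\pi}=E(w)-\int_Mu_k\Scal_v(\phi)\,\vol_\phi
+4k\Bigl(E(v)-\int_Mu_k\,v(\mu_\phi)\,\vol_\phi\Bigr)+O(k^{-1}).
\]
If $v\geq0$, the bracket is at least $-O(k^{-2})$, by Lemma~\ref{l:energy} and
\eqref{e:close}. Letting $k\to\infty$ and using \eqref{e:moments} with $h=w$ gives
\eqref{e:bound}.
\end{proof}

\section{Weighted K-stability}\label{s:stability}

\subsection{Test configurations which are not products}
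Fix $\phi_0\in\cH(L)$, and let $Y\in\tor$ be the unique element such that
\begin{equation}\label{e:Y}
\int_M\mu_{\phi_0}^Y\,\mu_{\phi_0}^Z\,\vol_{\phi_0}=E(\ell_Z)
\quad\text{for all }Z\in\tor .
\end{equation}
The left hand side does not change if $\phi_0$ is replaced by another
$\phi\in\cH(L)$. By \eqref{e:moments}, $\mu_\phi^Y$ is thus the orthogonal
projection of $u_\phi$ to $\{\mu_\phi^Z:Z\in\tor\}$.

\begin{lemma}\label{l:gap}
Suppose that $M_0$ is reduced and that $(\tM,\tL)$ is not a product. Then there
are a nonempty $\T$-invariant open set $U\subset M$ and a constant $\delta>0$ such
that
\[
u_\phi\leq\mu_\phi^Y-\delta\quad\text{almost everywhere on }U
\]
for all $\phi\in\cH(L)$ with $\sup_M|\phi-\phi_0|\leq1$.
\end{lemma}
\begin{proof}
For a basis $(s_i)$ as in Section~\ref{s:bound}, put $\nu_i=\lambda_i-\alpha_i(Y)$.
In the first two steps, we fix one large $k$ and the basis attached to $\phi_0$.

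\smallskip\noindent\emph{Step 1: some $\nu_i$ is negative.}
By \eqref{e:uk}, Lemma~\ref{l:energy} with $h=1$, and \eqref{e:Y} with $Z=X$,
\[
\int_M\frac{\sum_i\nu_i|s_i|^2}{k\sum_i|s_i|^2}\,\vol_{\beta_k}
=\int_M(u_k-\mu_{\beta_k}^Y)\,\vol_{\beta_k}\leq E(1)-E(1)=0 .
\]
So if no $\nu_i$ is negative, then $\lambda_i=\alpha_i(Y)$ for all $i$. Embed $M$
in $\C P^n$ by the $s_i$. By \eqref{e:basis}, the map $([S_i],\tau)$ is a
$\T$-equivariant closed embedding of $\tM\setminus M_\infty$ in $\C P^n\times\C$.
It sends $M_\tau$, for $\tau\neq0$, to the image of $M$ under
$\mathrm{diag}(\tau^{-\alpha_i(Y)})$. This matrix is the action of an element of
the complexified torus $\T_\C$, so it preserves $M$. The image of the embedding is
therefore the closure of $M\times\C^\times$, which is $M\times\C$. Thus $(\tM,\tL)$
is a product, contrary to hypothesis.

\smallskip\noindent\emph{Step 2: choice of $U$.}
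Fix a K\"ahler form $\Omega$ on $\tM$. By solving a Dirichlet problem for the
Laplacian on the compact manifold with boundary $\{|\tau|\leq1\}\subset\tM$, we
find a smooth metric $\Psi$ on $\tL$ over this set with
\[
\mathrm{tr}_\Omega\,i\partial\bar\partial\Psi=0,\qquad
\Psi=\phi_0\ \text{ on }|\tau|=1 .
\]
Define a diffeomorphism of $V\times\{0<|\tau|\leq1\}$ by
$\gamma(p,\tau)=\bigl(\exp(\tfrac t2JY)p,\tau\bigr)$, where again
$t=-\log|\tau|^2$. It commutes with scalar multiplication in $V$, so
$H=\Psi\circ\gamma-\phi_0$ is a smooth function on $M\times\{0<|\tau|\leq1\}$,
which vanishes for $|\tau|=1$. Since $ds_i(-JY)=\alpha_i(Y)s_i$, we have
\begin{equation}\label{e:twist}
|S_i|^2\circ\gamma=e^{\nu_it}|s_i|^2,\qquad\text{and so}\qquad
|S_i|_\Psi^2\circ\gamma=e^{\nu_it}\,|s_i|^2_{\phi_0}\,e^{-kH}.
\end{equation}
Choose $i$ with $\nu_i<0$. If $H$ were bounded below, \eqref{e:twist} would force
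$S_i$ to vanish on $M_0$. As $M_0$ is reduced, $S_i/\tau$ would then be
holomorphic across $M_0$, contradicting $s_i\notin F^{\lambda_i+1}$. Hence there
are $\tau_0$ with $t_0=-\log|\tau_0|^2>0$ and a nonempty open set $U\subset M$ on
which $H(\cdot,\tau_0)\leq-3$.

\smallskip\noindent\emph{Step 3: the estimate.}
Now let $\phi$ be as in the statement, let $k$ be any large integer, and let
$\Phi_k$ be the Bergman ray of $\phi$. The function $\Phi_k-\Psi$ is subharmonic
on $\{|\tau|\leq1\}$, so the maximum principle gives
$\Phi_k\leq\Psi+\sup_M(\beta_k-\phi_0)$ there. The first identity in
\eqref{e:twist} holds for the present basis too, so that
\[
\Phi_k\circ\gamma=\frac1k\log\Bigl(\Bigl(\frac{2\pi}k\Bigr)^m
\sum\nolimits_ie^{\nu_it}|s_i|^2\Bigr).
\]
This is a convex function of $t$, with value $\beta_k$ and derivative
$u_k-\mu_{\beta_k}^Y$ at $t=0$. Therefore, on $U$,
\[
t_0\bigl(u_k-\mu_{\beta_k}^Y\bigr)\leq(\Phi_k\circ\gamma)(\cdot,\tau_0)-\beta_k
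\leq-3+2\sup\nolimits_M|\beta_k-\phi_0| .
\]
The left hand side is $\T$-invariant, so we may replace $U$ by $\T\cdot U$. Letting
$k\to\infty$ and using \eqref{e:close} proves the lemma with $\delta=1/t_0$.
\end{proof}

\subsection{Proof of the main theorems}\label{ss:proof}

\begin{proof}[Proof of Theorem~\textup{\ref{t:kahler}}]
Let $\phi_0\in\cH(L)$ satisfy $\Scal_v(\phi_0)=w(\mu_{\phi_0})$, and take $Y$, $U$
and $\delta$ as above. Choose a smooth $\T$-invariant function $b\geq0$, supported
in $U$, with $\int_Mb\,\vol_{\phi_0}=1$. Let $Z$ and $\phi_\eps$ be given by
Lemma~\ref{l:linear}(ii). Since $\mu^Z_{\phi_\eps}=\mu^Z_{\phi_0}+O(\eps)$ and
$0\leq u_{\phi_\eps}\leq C$, the bound \eqref{e:bound} at $\phi_\eps$ reads
\[
\frac1{2\pi}\Fut_{v,w}(\tM,\tL)\geq
\eps\int_Mu_{\phi_\eps}\bigl(\mu_{\phi_\eps}^Z-b\bigr)\vol_{\phi_\eps}-O(\eps^2).
\]
By \eqref{e:moments}, \eqref{e:Y} and the definition of $Z$,
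\[
\int_Mu_{\phi_\eps}\,\mu_{\phi_\eps}^Z\,\vol_{\phi_\eps}=E(\ell_Z)
=\int_M\mu_{\phi_0}^Y\,\mu_{\phi_0}^Z\,\vol_{\phi_0}
=\int_M\mu_{\phi_0}^Y\,b\,\vol_{\phi_0}.
\]
By Lemma~\ref{l:gap}, for small $\eps$,
\[
\int_Mu_{\phi_\eps}\,b\,\vol_{\phi_\eps}
\leq\int_M\bigl(\mu_{\phi_\eps}^Y-\delta\bigr)\,b\,\vol_{\phi_\eps}
=\int_M\mu_{\phi_0}^Y\,b\,\vol_{\phi_0}-\delta+O(\eps).
\]
Hence $\Fut_{v,w}(\tM,\tL)\geq2\pi\eps\delta-O(\eps^2)$ for small $\eps>0$, and the
right hand side is positive once $\eps$ is small enough.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{t:sasaki}}]
By Proposition~\ref{p:reduction}, the hypotheses of Theorem~\ref{t:kahler} hold for
the weights \eqref{e:sasakiweights}, and for these weights
$\Fut_{v,w}=\Fut_K^\ext$.
\end{proof}

\begin{rem}
The limit $k\to\infty$ is taken at each fixed $\eps$, so no uniformity of
\eqref{e:TYZ} in the metric is needed. Nor do we need $u_\phi$ to be unique,
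regular, or continuous in $\phi$. The maximality of $\T$ enters only through
Lemma~\ref{l:linear}, and the reducedness of $M_0$ only in Step~2 of
Lemma~\ref{l:gap}.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AC} V. Apostolov and D. M. J. Calderbank, \emph{The CR geometry of
weighted extremal K\"ahler and Sasaki metrics}, Math. Ann. \textbf{379} (2021),
1047--1088.

\bibitem{ACL} V. Apostolov, D. M. J. Calderbank and E. Legendre, \emph{Weighted
K-stability of polarized varieties and extremality of Sasaki manifolds},
Adv. Math. \textbf{391} (2021), 107969; arXiv:2012.08628.

\bibitem{AJL} V. Apostolov, S. Jubert and A. Lahdili, \emph{Weighted K-stability
and coercivity with applications to extremal K\"ahler and Sasaki metrics},
Geom. Topol. \textbf{27} (2023), 3229--3302.

\bibitem{BDL} R. J. Berman, T. Darvas and C. H. Lu, \emph{Regularity of weak
minimizers of the K-energy and applications to properness and K-stability},
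Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{53} (2020), 267--289.

\bibitem{BGS} C. P. Boyer, K. Galicki and S. R. Simanca, \emph{Canonical Sasakian
metrics}, Comm. Math. Phys. \textbf{279} (2008), 705--733.

\bibitem{BV} C. P. Boyer and C. van Coevering, \emph{Relative K-stability and
extremal Sasaki metrics}, Math. Res. Lett. \textbf{25} (2018), 1--19.

\bibitem{calabi} E. Calabi, \emph{Extremal K\"ahler metrics}, Seminar on
Differential Geometry, Ann. of Math. Stud. \textbf{102}, Princeton, 1982, 259--290.

\bibitem{Cat} D. Catlin, \emph{The Bergman kernel and a theorem of Tian}, Analysis
and Geometry in Several Complex Variables (Katata, 1997), Birkh\"auser, 1999, 1--23.

\bibitem{Chen} X. X. Chen, \emph{Space of K\"ahler metrics III: on the lower bound
of the Calabi energy and geodesic distance}, Invent. Math. \textbf{175} (2009),
453--503.

\bibitem{vC} C. van Coevering, \emph{Stability of Sasaki-extremal metrics under
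complex deformations}, Int. Math. Res. Not. (2013), 5527--5570; numbering as in
arXiv:1204.1630.

\bibitem{CSz} T. C. Collins and G. Sz\'ekelyhidi, \emph{K-semistability for
irregular Sasakian manifolds}, J. Differential Geom. \textbf{109} (2018), 81--109.

\bibitem{Do} S. K. Donaldson, \emph{Lower bounds on the Calabi functional},
J. Differential Geom. \textbf{70} (2005), 453--472.

\bibitem{ElK} A. El Kacimi-Alaoui, \emph{Op\'erateurs transversalement elliptiques
sur un feuilletage riemannien et applications}, Compositio Math. \textbf{73} (1990),
57--106.

\bibitem{Hal1} M. Hallam, \emph{Weighted extremal metrics on blowups},
arXiv:2304.08338.

\bibitem{Hal2} M. Hallam, \emph{Stability of weighted extremal manifolds through
blowups}, arXiv:2309.02279.

\bibitem{HL} W. He and J. Li, \emph{Geometric pluripotential theory on Sasaki
manifolds}, J. Geom. Anal. \textbf{31} (2021), 1093--1179.

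\bibitem{JP} S. Jubert and C.-M. Pan, \emph{Extremal Sasaki manifolds and weighted
K-stability}, arXiv:2610.10216.

\bibitem{Lah} A. Lahdili, \emph{K\"ahler metrics with constant weighted scalar
curvature and weighted K-stability}, Proc. Lond. Math. Soc. \textbf{119} (2019),
1065--1114.

\bibitem{Lah2} A. Lahdili, \emph{Convexity of the weighted Mabuchi functional and
the uniqueness of weighted extremal metrics}, Math. Res. Lett. \textbf{30} (2023),
541--576.

\bibitem{Lu} Z. Lu, \emph{On the lower order terms of the asymptotic expansion of
Tian--Yau--Zelditch}, Amer. J. Math. \textbf{122} (2000), 235--273.

\bibitem{PS} D. H. Phong and J. Sturm, \emph{Test configurations for K-stability
and geodesic rays}, J. Symplectic Geom. \textbf{5} (2007), 221--247.

\bibitem{St} J. Stoppa, \emph{K-stability of constant scalar curvature K\"ahler
manifolds}, Adv. Math. \textbf{221} (2009), 1397--1408; numbering as in
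arXiv:0803.4095.

\bibitem{SS} J. Stoppa and G. Sz\'ekelyhidi, \emph{Relative K-stability of extremal
metrics}, J. Eur. Math. Soc. \textbf{13} (2011), 899--909.

\bibitem{WN} D. Witt Nystr\"om, \emph{Test configurations and Okounkov bodies},
Compos. Math. \textbf{148} (2012), 1736--1756.

\bibitem{Zel} S. Zelditch, \emph{Szeg\H{o} kernels and a theorem of Tian},
Int. Math. Res. Not. (1998), 317--331.

\end{thebibliography}

\end{document}
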